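\documentclass[12pt,letterpaper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{mathrsfs}
\usepackage{titlesec}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}

\titlelabel{\thetitle.\ }
\titleformat*{\section}{\normalsize\bfseries\centering}
\setlist[enumerate]{topsep=2pt,itemsep=3pt,parsep=0pt,label={\rm(\alph*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{Ltheorem}{Theorem}
\renewcommand{\theLtheorem}{\Alph{Ltheorem}}
\newtheorem*{Aprime}{Theorem A$'$}
\newtheorem*{problem}{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\homeo}{\operatorname{Homeo}}
\newcommand{\LL}{\mathbb{L}}

\title{Long colimits of homeomorphism groups:\\ A short proof by separating functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

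\begin{document}

\maketitle

\begin{abstract}
The compactly supported homeomorphisms of a Tychonoff space form both a directed union of topological groups and a subgroup of the homeomorphism group of the Stone-\v{C}ech compactification. Dahmen and Luk\'acs showed that the two resulting topologies agree for the Long Line, the Closed Long Ray, and certain finite products of ordinals. We give one short, elementary argument for all of these spaces. It applies to every closed subspace of a product of fewer than $\kappa$ lines of length $\kappa$, where $\kappa$ is an uncountable regular cardinal.
\end{abstract}

\section{Introduction}

Given a Tychonoff space $X$, let $\mathscr{K}(X)$ be the set of its compact subsets. For $K\in\mathscr{K}(X)$, let $\homeo_K(X)$ be the group of homeomorphisms of $X$ that fix $X\setminus K$ pointwise, with the compact-open topology. The union $\homeo_{cpt}(X)$ of these groups has two natural topologies. In the {\itshape colimit space topology} $\mathscr{T}$, a set is open if it meets each $\homeo_K(X)$ in an open set. The topology $\mathscr{S}$ is obtained by extending each $g$ to a homeomorphism $g^\beta$ of the Stone-\v{C}ech compactification $\beta X$, and using the compact-open topology of $\homeo(\beta X)$. Following Dahmen and Luk\'acs (\cite{DL1}), we say that $X$ has the {\itshape Compactly Supported Homeomorphism Property} ({\itshape CSHP}) if $\mathscr{T}=\mathscr{S}$. In that case $\mathscr{T}$ is a group topology, and so the colimits of $\{\homeo_K(X)\}_{K\in\mathscr{K}(X)}$ among spaces and among topological groups are the same.

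For an uncountable cardinal $\kappa$, order $\kappa\times[0,1)$ lexicographically, and write $\alpha+t$ for the pair $(\alpha,t)$ and $\alpha$ for $\alpha+0$. Adjoining a mirror image $-x<0$ of every $x>0$ produces an ordered set $\LL_\kappa$, to which we give the order topology. The {\itshape Long Line} is $\LL:=\LL_{\omega_1}$, and the {\itshape Closed Long Ray} is its non-negative half $\LL_{\geq 0}$. Ordinals carry the order topology too.

The purpose of this note is to give a simpler proof of the main theorem of \cite{DL1}.

\begin{Ltheorem}[{\cite[Theorem D]{DL1}}] \label{thm:main}
Each of the following spaces has CSHP:
\begin{enumerate}
\item the Closed Long Ray $\LL_{\geq 0}$;
\item the Long Line $\LL$; and
\item $\kappa^n\times\lambda_1\times\cdots\times\lambda_j$, for all $n,j\in\mathbb{N}$, every uncountable regular cardinal $\kappa$, and all successor ordinals $\lambda_1,\ldots,\lambda_j<\kappa$.
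\end{enumerate}
\end{Ltheorem}

The original proof consists of two separate arguments (\cite[Section 5]{DL1}). For (a) and (b), the group is shown to be countably tight in the compact-open topology of $X$, which is then compared with $\mathscr{S}$ through a theorem of Arens and a description of $\beta X$. For (c), one computes $\beta X$ by Glicksberg's Theorem, refines clopen partitions to grids, stabilizes the sizes of the grids, and applies Fodor's Lemma.

The closest earlier work is a later theorem of the same authors on spaces with {\itshape socks}, which are suitably convergent families of retractions onto compact subsets (\cite[Theorem B]{DL4}). They construct socks on ordered spaces, carry them through products, sums, and quotients, and combine them with estimates of weights to bound the tightness of $\homeo_{cpt}(X)$; CSHP then follows from \cite[Proposition 2.3]{DL1}. This gives (a), (b), and the case of (c) where $\kappa$ is a successor cardinal. It does not cover regular limit cardinals. Indeed, it requires a cardinal $\tau$ such that every compact subset has weight at most $\tau$ and any $\tau$ compact subsets lie in a common one, and in (c) with $n\geq 1$ this forces $\kappa=\tau^+$.

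Our proof rests on one observation: on $\LL_\kappa$ there are bounded continuous functions $u_\alpha$ such that those with $\alpha<\gamma$ already separate the points of the {\itshape closed} interval $[-\gamma,\gamma]$. By compactness, separating points is all that is needed to describe neighborhoods in $\homeo_K(X)$, and a single recursion of length $\omega$ finishes the proof. No retractions, cardinal invariants, partitions, or stationary sets occur, and $\beta X$ is never computed. The argument treats all three parts at once, and yields a stronger statement.

\begin{Aprime}
Let $\kappa$ be an uncountable regular cardinal, and let $\mu$ be a cardinal with $0<\mu<\kappa$. Then every closed subspace of $(\LL_\kappa)^\mu$ has CSHP.
\end{Aprime}

Theorems~\ref{thm:main} and~A$'$ are proved in Section~\ref{sect:lines}, using a lemma on the compact-open topology from Section~\ref{sect:sep}. The proofs use no result of \cite{DL1} or \cite{DL4}.

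The ingredients are not new in themselves. The recursion is the usual closing-off argument, familiar from the theory of $\Sigma$-products (cf.~\cite{Noble}), and Dahmen and Luk\'acs already applied it to supports of homeomorphisms (\cite[Proposition 5.1]{DL1} and \cite[Theorem B]{DL4}). The $u_\alpha$ are continuous interpolations of the characteristic functions by which $[0,\omega_1]$ is embedded in a cube in the theory of Valdivia compacta (cf.~\cite{Kalenda}). The simplification comes from closing off over finite sets of these functions.

We close the introduction with a question that our argument leaves open. A Hausdorff space is {\itshape long} if each countable family of its compact subsets is contained in a single compact subset. The following is a special case of the last problem posed in \cite[Section 1]{DL1}.

\begin{problem}
If a Hausdorff manifold is a long space, must it have CSHP?
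\end{problem}

\section{Separating families and the compact-open topology}
\label{sect:sep}

In this section, $X$ is an arbitrary Tychonoff space. The facts collected here are standard, and we start with the inclusion between $\mathscr{S}$ and $\mathscr{T}$ that always holds.

\begin{remark} \label{sep:rem:easy}
Let $K\in\mathscr{K}(X)$ and $g\in\homeo_K(X)$. Since $X\setminus K$ is dense in $\beta X\setminus K$, the extension $g^\beta$ fixes every point outside $K$. Thus, for $C$ compact and $U$ open in $\beta X$,
\begin{align}
g^\beta(C)\subseteq U \quad\Longleftrightarrow\quad C\setminus K\subseteq U \ \text{ and }\ g(C\cap K)\subseteq U\cap X.
\end{align}
The right-hand side defines an open subset of $\homeo_K(X)$. Therefore, $\mathscr{S}\subseteq\mathscr{T}$.
\end{remark}

Let $J$ be an infinite set, and let $\{f_j\}_{j\in J}$ be a family of bounded continuous real-valued functions on $X$. The family {\itshape separates the points} of $K\subseteq X$ if for all distinct $x,y\in K$, there is $j\in J$ with $f_j(x)\neq f_j(y)$. From now on, the letter $E$ always denotes a non-empty finite set. For $h\in\homeo_{cpt}(X)$ and $E\subseteq J$, put
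\begin{align} \label{sep:eq:B}
B_h(E):=\Big\{g\in\homeo_{cpt}(X) \;\Big|\; \|f_j\circ g-f_j\circ h\|_\infty<\tfrac{1}{|E|}\ \text{ for all } j\in E\Big\}.
\end{align}

\begin{lemma} \label{sep:lemma:base}
With this notation:
\begin{enumerate}
\item each $B_h(E)$ is an $\mathscr{S}$-open set containing $h$; and
\item if $K\in\mathscr{K}(X)$, $h\in\homeo_K(X)$, and $\{f_j\}_{j\in J}$ separates the points of $K$, then every neighborhood of $h$ in $\homeo_K(X)$ contains $B_h(E)\cap\homeo_K(X)$ for some $E\subseteq J$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Each $f_j$ extends to $f_j^\beta\in C(\beta X,\mathbb{R})$. Composition with $f_j^\beta$ is a continuous map $\homeo(\beta X)\rightarrow C(\beta X,\mathbb{R})$ for the compact-open topologies, and on $C(\beta X,\mathbb{R})$ that topology is given by the supremum norm (\cite[4.2.17]{Engel}). Suprema over $X$ and over $\beta X$ agree, so the statement follows.

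(b) Since $B_h(E)$ shrinks as $E$ grows, it is enough to consider a subbasic neighborhood $\{g\mid g(C)\subseteq U\}$ of $h$, where $C$ is compact and $U$ is open in $X$. Every element of $\homeo_K(X)$ maps $K$ onto itself, and so $P:=h(C\cap K)$ and $Q:=K\setminus U$ are disjoint compact subsets of $K$. The open sets
\begin{align}
O_E:=\Big\{(x,y)\in X\times X \;\Big|\; |f_j(x)-f_j(y)|>\tfrac{1}{|E|}\ \text{ for some } j\in E\Big\}
\end{align}
grow with $E$. They cover $P\times Q$, because the family separates the points of $K$ and $J$ is infinite. By compactness, $P\times Q\subseteq O_E$ for some $E$.

Let $g\in B_h(E)\cap\homeo_K(X)$ and $x\in C$. If $x\notin K$, then $g(x)=x=h(x)\in U$. If $x\in K$, then $h(x)\in P$ and $(h(x),g(x))\notin O_E$, and thus $g(x)\in K\setminus Q\subseteq U$. Hence, $g(C)\subseteq U$.
\end{proof}

\section{Closed subspaces of powers of a long line}
\label{sect:lines}

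In this section, we obtain Theorem~\ref{thm:main} as a special case of its stronger form.

\begin{Aprime}
Let $\kappa$ be an uncountable regular cardinal, and let $\mu$ be a cardinal with $0<\mu<\kappa$. Then every closed subspace of $(\LL_\kappa)^\mu$ has CSHP.
\end{Aprime}

In order to apply Lemma~\ref{sep:lemma:base}, we need suitable functions. For $\alpha<\kappa$, let $u_\alpha\colon\LL_\kappa\rightarrow[-1,1]$ be given by $u_\alpha(-x)=-u_\alpha(x)$ and
\begin{align}
u_\alpha(x):=\begin{cases}
0 & \text{if } 0\leq x\leq\alpha,\\
t & \text{if } x=\alpha+t \text{ with } 0<t<1,\\
1 & \text{if } x\geq\alpha+1.
\end{cases}
\end{align}
This function is non-decreasing. It is continuous, because $\LL_\kappa$ is covered by five closed intervals, on each of which $u_\alpha$ is either constant or an order isomorphism onto a real interval.

\begin{lemma} \label{lines:lemma:interval}
For every $\gamma<\kappa$, the interval $[-\gamma,\gamma]$ of $\LL_\kappa$ is compact, and $\{u_\alpha\}_{\alpha<\gamma}$ separates its points.
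\end{lemma}

\begin{proof}
Every non-empty subset of $[0,\gamma]$ has an infimum: take the least first coordinate, and then the infimum of the second coordinates that accompany it. Thus, $[0,\gamma]$ is a complete linear order, and as such it is compact (\cite[3.12.3(a)]{Engel}). The same holds for its mirror image.

Let $-\gamma\leq x<y\leq\gamma$. By symmetry, we may assume that $y>0$. Write $\max(x,0)=\alpha+t$ with $0\leq t<1$. Since $\alpha+t<y$, one has $\alpha<\gamma$ and $u_\alpha(x)\leq t<u_\alpha(y)$.
\end{proof}

\begin{proof}[Proof of Theorem A$'$]
Let $X$ be closed in $(\LL_\kappa)^\mu$. For $\gamma<\kappa$ and $(\alpha,i)\in\kappa\times\mu$, put
\begin{align}
K_\gamma:=X\cap[-\gamma,\gamma]^\mu,\qquad G_\gamma:=\homeo_{K_\gamma}(X),\qquad f_{(\alpha,i)}(x):=u_\alpha(x_i).
\end{align}
By Lemma~\ref{lines:lemma:interval}, $K_\gamma$ is compact and $\{f_j\}_{j\in\gamma\times\mu}$ separates its points. Each of the $\mu$ projections of a compact subset of $X$ is bounded, so by the regularity of $\kappa$, that subset lies in some $K_\gamma$. Thus, $\homeo_{cpt}(X)$ is the union of the chain $\{G_\gamma\}_{\gamma<\kappa}$.

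Let $W\in\mathscr{T}$ and $h\in W$. By Remark~\ref{sep:rem:easy} and Lemma~\ref{sep:lemma:base}(a), it suffices to find $E\subseteq\kappa\times\mu$ such that $B_h(E)\subseteq W$. Assume that there is none, and for every non-empty finite $E\subseteq\kappa\times\mu$, pick
\begin{align} \label{lines:eq:gE}
g_E\in B_h(E)\setminus W.
\end{align}

Choose an infinite $\gamma_0<\kappa$ with $h\in G_{\gamma_0}$. Given $\gamma_m<\kappa$, the set $\gamma_m\times\mu$ has fewer than $\kappa$ finite subsets. So, by regularity, there is $\gamma_{m+1}$ with $\gamma_m<\gamma_{m+1}<\kappa$ such that $g_E\in G_{\gamma_{m+1}}$ for every $E\subseteq\gamma_m\times\mu$. Put $\gamma:=\sup_{m<\omega}\gamma_m$. Then $\gamma<\kappa$, because $\kappa$ is regular and uncountable. A finite subset of $\gamma\times\mu$ lies in some $\gamma_m\times\mu$, and therefore
\begin{align} \label{lines:eq:closed}
h\in G_\gamma,\quad\text{and}\quad g_E\in G_\gamma\ \text{ for every } E\subseteq\gamma\times\mu.
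\end{align}

Since $W\in\mathscr{T}$, the set $W\cap G_\gamma$ is a neighborhood of $h$ in $G_\gamma$. Lemma~\ref{sep:lemma:base}(b), applied with $K=K_\gamma$ and $J=\gamma\times\mu$, provides $E\subseteq\gamma\times\mu$ such that $B_h(E)\cap G_\gamma\subseteq W$. By (\ref{lines:eq:gE}) and (\ref{lines:eq:closed}), however, $g_E$ belongs to $B_h(E)\cap G_\gamma$ but not to $W$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Both $\LL_{\geq 0}$ and $\LL$ are closed subspaces of $\LL_{\omega_1}$, and so Theorem~A$'$ gives (a) and (b).

For (c), the set $\kappa$ is closed in $\LL_\kappa$, because its complement consists of the negative open ray and the open intervals between consecutive ordinals. It inherits its own order topology, since the non-trivial traces on $\kappa$ of the open rays of $\LL_\kappa$ are exactly the non-trivial open rays of $\kappa$. A successor ordinal $\delta+1<\kappa$ is the closed interval $\{\alpha\mid\alpha\leq\delta\}$ of $\kappa$. Hence, $\kappa^n\times\lambda_1\times\cdots\times\lambda_j$ is a closed subspace of $(\LL_\kappa)^{n+j}$, and Theorem~A$'$ applies. (If $n+j=0$, the space is a singleton, and there is nothing to prove.)
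\end{proof}

A compact metrizable space embeds as a closed subspace of $[0,1]^\omega\subseteq\LL^\omega$. Thus, the case $\kappa=\omega_1$ and $\mu=\omega$ of Theorem~A$'$ also recovers the result for which socks were introduced.

\begin{corollary}[{\cite[Theorem A]{DL4}}]
If $C$ is compact and metrizable and $n,m,l\in\mathbb{N}$, then $\LL^n\times(\LL_{\geq 0})^m\times(\omega_1)^l\times C$ has CSHP. \qed
\end{corollary}

\begin{example}
Theorem~A$'$ does not extend to $\mu=\kappa$. The compact space $\kappa+1$ has weight $\kappa$, and so it embeds in $[0,1]^\kappa$. Consequently, $\kappa\times(\kappa+1)$ embeds as a closed subspace of $(\LL_\kappa)^\kappa$; however, it does not have CSHP (\cite[Theorem A]{DL3}).
\end{example}

\begin{remark}
The counterpart of Theorem~\ref{thm:main} for continuous maps (\cite[Theorem A]{DL1}) needs no recursion; it is the metrizable case of the reasoning in \cite[Proposition 2.3]{DL1}. Let $X$ be a long space and $M$ a metrizable group. The space $C_{cpt}(X,M)$ of compactly supported continuous maps is metrizable in the uniform topology, and each of its countable subsets lies in one of the topological groups $C_K(X,M)$ of maps supported in a compact set $K$. A set that meets every $C_K(X,M)$ in a closed set is therefore sequentially closed, and hence closed. For the same reason, the group operations are sequentially continuous, and hence continuous. So the uniform topology is both the colimit space topology and a group topology.
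\end{remark}

\end{document}
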